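# A Short Proof of the Regret Bounds for Contextual Online Bilateral Trade

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cosson, Fusco, Gupta, Leonardi, Paes Leme and Russo studied repeated bilateral trade with $d$-dimensional linear valuations. Under two-bit feedback and per-round budget balance, they obtained regret $O(d\log d)$ for gain from trade and $O(d\log\log T+d\log d)$ for profit. We give a short, self-contained proof of this theorem.

For gain from trade, the proof is one application of Jensen's inequality. It uses no convex geometry and improves the bound to $13d$. For profit, each agent is offered the most demanding of $O(\log\log T)$ quantile prices, and the only geometry is one contraction of a convex set. The same tools recover the one-bit upper bounds of that paper.

## 1 Introduction

Online bilateral trade [CCC+24] is the two-sided version of the posted-price problem of Kleinberg and Leighton [KL03]. A broker repeatedly offers one price to a seller and one to a buyer, and learns only from their reactions. In the contextual model of Gaucher et al. [GBC+25], both valuations are unknown linear functions of a public feature vector. The broker competes, in gain from trade or in profit, with a broker who knows these functions.

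Cosson et al. [CFG+26a] showed that the regret can be independent of the horizon for gain from trade, and doubly logarithmic in it for profit. Their proof tracks Steiner volumes of two confidence regions. In each round it compares the widths of the regions to select an agent and a scale, and it bounds the progress by comparing cross-sections with inscribed cones. We show that these steps can be dropped.

### 1.1 Our Results

**Two-bit feedback.** The main result of [CFG+26a] consists of their Theorems 4.2 and 5.3. We prove it in the following slightly stronger form.

> **Main Theorem.** Under two-bit feedback, there are deterministic, per-round budget-balanced algorithms with
> - regret at most $13d$ for gain from trade (Theorem 3.2), and
> - regret $O(d\log\log T+d\log d)$ for profit (Theorem 4.2).

Given the definitions in Section 2, the whole proof is in Sections 3.1 and 4.1.

**One-bit feedback.** Sections 3.2, 4.2 and 4.3 are not needed for the Main Theorem. They derive the other four upper bounds of [CFG+26a].

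| | Two-bit, budget balanced | One-bit, deficit $O(d\log d)$ | One-bit, budget balanced |
|---|---|---|---|
| Gain from trade | $13d$ [was $O(d\log d)$] | $O(d\log d)$ | $O(d)$ [was $O(d6^d)$] |
| Profit | $O(d\log\log T+d\log d)$ | $O(d\log\log T+d\log d)$ | $O(d5^d\log T)$ [was $O(d6^d\log T)$] |

*Table 1. Bounds proved here, with those of [CFG+26a] in brackets where they differ. Only the last column uses randomization.*

**Comparison with previous work.** In a later paper [CFG+26b], the same authors obtain the optimal Euclidean rate $O(\sqrt d)$ for gain from trade, even with one-bit feedback. Their algorithm is randomized and comes from a matrix potential and a minimax argument. Their results do not cover profit.

We do not match the rate $O(\sqrt d)$. Our proofs hold for every norm, and in that generality order $d$ is optimal: the $\Omega(d)$ instance of [CFG+26a] has hidden vectors in the $\ell_\infty$ ball and contexts in the $\ell_1$ ball. We do not reprove lower bounds, and we make no claim about running time.

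### 1.2 Technical Challenges and Our Approach

**Two agents, one unknown.** Suppose both agents are offered the same price. Gain from trade is lost only when exactly one of them accepts. Both valuations are then on the same side of the price, so we learn on which side their *midpoint* lies. The loss is at most twice the distance from the price to that midpoint. It therefore suffices to search for one vector.

**Avoiding the choice of a scale.** To search for the midpoint, we let balls of all radii vote on the price together. A ball containing the target never loses weight, and its weight doubles whenever the loss is large compared with its radius. Averaging over the radius bounds the total loss.

For profit, every scale proposes a price to the buyer, and we post the highest. A refusal is progress for the scale that proposed the price. An acceptance implies that *every* proposal would have been accepted. So the scale can be chosen in the analysis, where the true valuation is available, and the algorithm needs no widths. Budget balance is enforced by adding the seller's price to the maximum.

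### 1.3 Related Work

**Contextual search.** The price in Section 3.1 is a version of the window median of Paes Leme, Podimata and Schneider [PPS22], who use a single window size. One vote shared by tolerant experts of all scales is the idea of Dewasurendra [Dew26], who uses a hierarchy of nets to learn from correct demonstrations. These are the closest precursors of Section 3.1. Lemma 3.1 is the standard change-of-measure inequality for a particular distribution. Matrix-based horizon-free bounds for cutting-plane games and contextual search appear in [CGG+26, Sak26, CFG+26b].

**Contextual pricing.** The doubly exponential scales in Section 4 are from [KL03]. Quantile prices, consistency up to a margin, and the separate counting of refusals and acceptances are from Liu, Paes Leme and Schneider [LPS21], on which [CFG+26a] builds. Contracting a convex set toward one of its points is a classical device; see, for example, [BK99].

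**Bilateral trade.** The rule that raises the buyer's price to the seller's, the safe prices of Section 4.2, and the algorithm of Section 4.3 are from [CFG+26a]. To our knowledge, the new ingredients here are the midpoint reduction, the continuous vote with its one-step analysis, the maximum over scales, and the algorithm of Section 3.2.

## 2 Model and Preliminaries

Let $\mathbb B$ be the unit ball of a norm on $\mathbb R^d$, and let $s,b\in\mathbb B$ be hidden. In round $t=1,\dots,T$ the learner sees a context $x_t$ with $|\langle v,x_t\rangle|\le1$ for all $v\in\mathbb B$. The Euclidean norm gives the model of [CFG+26a]. The valuations are $s_t=\langle s,x_t\rangle$ and $b_t=\langle b,x_t\rangle$.

The learner posts real prices $p_t$ and $q_t$. The seller accepts if $s_t\le p_t$, the buyer accepts if $q_t\le b_t$, and a trade occurs if both accept. *Two-bit feedback* reveals both answers. *One-bit feedback* reveals only whether a trade occurred.

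A trade yields gain from trade $b_t-s_t$ and profit $q_t-p_t$. Without a trade, both are zero. For either objective, the regret of a round is $(b_t-s_t)_+$ minus the amount obtained. We bound the sum over all rounds, in expectation if the algorithm is randomized.

We ignore rounds with $x_t=0$, where posting $0$ to both agents costs nothing. We assume $T\ge4$, and read $\log d$ as $\log 2d$ inside $O(\cdot)$.

**Budget balance.** An algorithm is *per-round budget balanced* if $p_t\le q_t$ for all $t$. The regret of every round then lies in $[0,2]$. In general, the *deficit* is the sum of $(p_t-q_t)_+$ over rounds with a trade.

**Confidence regions.** These are used only for profit. The learner *records* answers that it knows; under two-bit feedback it records all of them. For $\varepsilon\in[0,1]$, let $B_t(\varepsilon)$ be the set of $v\in2\mathbb B$ such that, for every recorded answer of the buyer at a time $\tau<t$,
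$$\langle v,x_\tau\rangle\ge q_\tau-\varepsilon\ \text{ if the buyer accepted},\qquad \langle v,x_\tau\rangle\le q_\tau+\varepsilon\ \text{ if the buyer refused}.$$
These sets are compact, convex and decreasing in $t$, and they contain $b+\varepsilon\mathbb B$. Hence, for $\varepsilon>0$,
$$\log_2\operatorname{Vol}B_t(\varepsilon)\ \text{ decreases by at most }\ d\log_2(2/\varepsilon)\ \text{ in total.}\tag{1}$$
The seller behaves like a buyer with vector $-s$ who is offered $-p_t$. Every definition and statement for the buyer therefore has a mirror image for the seller, whose regions we call $S_t(\varepsilon)$.

## 3 Efficiency Maximization

### 3.1 Efficiency Maximization with Two-Bit Feedback

Let $\mu$ be the uniform probability measure on $\Omega=2\mathbb B\times(0,1]$. We view $(v,r)\in\Omega$ as the ball $v+r\mathbb B$. In round $t$ this ball predicts the interval $[\langle v,x_t\rangle-r,\ \langle v,x_t\rangle+r]$. Its *vote* $\phi_p(v,r)$ on a price $p$ is $+1$ if the interval is strictly above $p$, $-1$ if it is strictly below $p$, and $0$ otherwise.

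The algorithm starts with the weight $w_1\equiv1$ on $\Omega$. In round $t$:

1. Post to both agents a price $p\in[-2,2]$ with $\int w_t\,\phi_p\,d\mu=0$.
2. Let $\sigma=\mathbf 1\{\text{buyer accepts}\}-\mathbf 1\{\text{seller accepts}\}$, and set $w_{t+1}=w_t\,(1+\sigma\phi_p)$.

The integral in step 1 is nonnegative at $p=-2$ and nonpositive at $p=2$. It is continuous in $p$, because $w_t$ is bounded and the balls whose interval ends exactly at $p$ form a null set. So the price exists. By its choice, $\int w_t\,d\mu=1$ for all $t$.

The next lemma limits how much weight the balls around one point can collect.

**Lemma 3.1.** *Let $\theta\in\mathbb B$. Draw $\xi$ uniformly from $\mathbb B$ and, independently, $\sqrt r$ uniformly from $(0,1]$. Then the ball $Z=(\theta+r\xi,\,r)$ contains $\theta$, and every bounded measurable $w\ge0$ with $\int w\,d\mu\le1$ satisfies $\mathbb E\ln w(Z)\le3d$.*

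*Proof.* The ball contains $\theta$ because $-\xi\in\mathbb B$. On its support, $Z$ has density $f=(2/r)^d/(2\sqrt r)$ with respect to $\mu$, so $\mathbb E[w(Z)/f(Z)]\le1$. By Jensen's inequality and $\mathbb E\ln(1/r)=2$,
$$\mathbb E\ln w(Z)\le\mathbb E\ln f(Z)=(d-1)\ln2+2d+1\le3d.\qquad\square$$

**Theorem 3.2.** *This deterministic algorithm is per-round budget balanced, and its gain-from-trade regret is at most $13d$.*

*Proof.* Both agents get the same price, so the budget is balanced. Let $\theta=(s+b)/2$, and let $\ell_t\in[0,2]$ be the regret of round $t$.

If $\sigma=0$, then either the trade occurs or $b_t<p<s_t$. So $\ell_t=0$, and no weight changes. If $\sigma\neq0$, then $\sigma(s_t-p)$ and $\sigma(b_t-p)$ are both nonnegative, and therefore
$$\sigma\big(\langle\theta,x_t\rangle-p\big)\ge|b_t-s_t|/2\ge\ell_t/2.$$

A ball containing $\theta$ predicts an interval of length $2r$ that contains $\langle\theta,x_t\rangle$. Thus its weight never decreases, and it doubles in every round with $r<\ell_t/4$. Lemma 3.1 gives
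$$3d\ \ge\ \mathbb E\ln w_{T+1}(Z)\ \ge\ \ln2\sum_t\mathbb P\Big(r<\frac{\ell_t}4\Big)\ =\ \ln2\sum_t\frac{\sqrt{\ell_t}}2\ \ge\ \frac{\ln2}3\sum_t\ell_t .$$
Since $9/\ln2<13$, the theorem follows. $\square$

### 3.2 Efficiency Maximization with One-Bit Feedback and Per-Round Budget Balance

With one bit, a failed trade no longer locates the midpoint. A trade at a random price does locate the valuations, so we explore at random and use a second weight to decide when.

We work in $\mathbb R^{2d}$ with unit ball $\mathbb B\times\mathbb B$. A ball is now a triple $(u,v,r)$, where $u$ estimates $s$ and $v$ estimates $b$. Write $u_t=\langle u,x_t\rangle$ and $v_t=\langle v,x_t\rangle$. The algorithm keeps two weights $w$ and $w'$, both initially $1$.

In round $t$, put $\phi_c=\mathbf 1\{u_t-r>c\}-\mathbf 1\{v_t+r<c\}$. As before, choose $c\in[-2,2]$ with $\int w\,\phi_c\,d\mu=0$. Let $\nu$ be the probability measure with density $1/(8\sqrt{|p-c|})$ on $[c-4,c+4]$.

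The *core* of a ball is the possibly empty interval $J=[u_t+r,\,v_t-r]$. The ball is *active* if $\nu(J)\ge\sqrt r$, and it *supports* $p$ if it is active and $p\in J$. There are two cases.

- **Exploit.** If the supporters of some $p$ hold at least $1/7$ of the $w'$-mass of the active balls, post $p$ to both agents. If there is no trade, multiply $w'$ by $0$ on the supporters and by $7/6$ on the other active balls.
- **Explore.** Otherwise, post $p\sim\nu$ to both agents. If there is a trade, multiply $w'$ by $4$ on the supporters and by $1/2$ on the other active balls, and multiply $w$ by $1+\operatorname{sign}(p-c)\,\phi_c$.

Neither total mass ever increases, since $\frac67\cdot\frac76=1$ and $\frac17\cdot4+\frac67\cdot\frac12=1$.

**Theorem 3.3.** *This algorithm uses one-bit feedback, is per-round budget balanced, and has expected gain-from-trade regret $O(d)$.*

*Proof.* Take $Z$ from Lemma 3.1 with $\theta=(s,b)$, and let $\Psi=\mathbb E_Z\log_2\big(w(Z)\,w'(Z)\big)$. Initially $\Psi=0$, and always $\Psi\le12d/\ln2$. It suffices to show that, given the past, the expected regret of a round is at most $256$ times the expected increase of $\Psi$.

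The core $J$ of $Z$ lies in $I=[s_t,b_t]$. If $s_t\ge b_t$, there is no regret, and almost surely the weights of $Z$ do not change. So assume $g=b_t-s_t>0$. Put $\pi=\nu(I)$ and $D=\operatorname{dist}(c,I)\le3$.

The set $I\setminus J$ is covered by two intervals of length $2r$, each of $\nu$-measure at most $\sqrt r/2$. Hence $\nu(I\setminus J)\le\sqrt r$, with two consequences:

- $Z$ is active whenever $\sqrt r\le\pi/2$, an event of probability $\pi/2$.
- If $Z$ is active, then $\nu(J)\ge\nu(I\setminus J)$, and so $\nu(J)\ge\pi/2$.

*Exploit.* A trade causes no regret and no update. If there is no trade, then $p\notin I$, so $Z$ does not support $p$. Since $\pi\ge g/16$, the increase of $\Psi$ is at least $\frac\pi2\log_2\frac76\ge g/256$.

*Explore.* If $Z$ is active, the expected increase of $\log_2w'(Z)$ is $2\nu(J)-\nu(I\setminus J)\ge\pi/2$. So $w'$ contributes at least $\pi^2/4$.

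For $w$, consider a trade at $p>c$; the case $p<c$ is symmetric. Then $v_t+r\ge b_t>c$, so $w(Z)$ does not decrease. If also $2r<D$, then $u_t-r\ge s_t-2r>c$, so $w(Z)$ doubles. Since $\mathbb P(2r<D)\ge\sqrt D/2$, the weight $w$ contributes at least $\pi\sqrt D/2$.

Finally, the density of $\nu$ on $I$ is at least $1/(8\sqrt{D+g})$. Therefore
$$g\le8\pi\sqrt D+8\pi\sqrt g\le8\pi\sqrt D+32\pi^2+g/2 .$$
So the regret is at most $g\le256\,\big(\pi^2/4+\pi\sqrt D/2\big)$. $\square$

## 4 Profit Maximization

### 4.1 Profit Maximization with Two-Bit Feedback

Define
$$\eta_i=2^{-2^i},\qquad\delta_i=16\,\eta_i^4,\qquad\varepsilon_i=\frac{\eta_i\delta_i}{4d},\qquad L=\lceil\log_2\log_2T\rceil .$$
Then $\delta_{-1}=4$ and $\delta_L\le1/T$. For $i\ge0$, the buyer's *quote at scale $i$* is the number $q^i_t$ given by
$$\operatorname{Vol}\{v\in B_t(\varepsilon_i):\langle v,x_t\rangle\le q_t^i+\varepsilon_i\}=\eta_i\operatorname{Vol}B_t(\varepsilon_i).$$
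The seller's quote $p^i_t$ is the mirror image: an $\eta_i$ fraction of $S_t(\varepsilon_i)$ has $\langle v,x_t\rangle\ge p_t^i-\varepsilon_i$. The algorithm posts
$$p_t=\min\{p_t^0,\dots,p_t^L\},\qquad q_t=\max\{p_t,\,q_t^0,\dots,q_t^L\}.$$

By (1), $\log_2\operatorname{Vol}B_t(\varepsilon_i)$ decreases in total by at most $\Lambda_i=d\,(\log_2d+5\cdot2^i)$. This limits two kinds of rounds.

**Lemma 4.1.** *Fix $i\ge0$. For any sequence of posted prices, the buyer's recorded answers include*

*(a) at most $\Lambda_i/2^i$ refusals of a price $q_t\le q^i_t$;*

*(b) at most $2\Lambda_i/\eta_i$ acceptances of a price $q_t\ge q_t^i$ in rounds where some $y\in B_t(\varepsilon_i)$ has $|\langle y,x_t\rangle-q^i_t|\ge\delta_i$.*

*Proof.* Write $K=B_t(\varepsilon_i)$. In (a), at most an $\eta_i$ fraction of $K$ survives, so its $\log_2$-volume drops by at least $2^i$.

In (b), let $h(v)=\pm(\langle v,x_t\rangle-q_t^i)$, with the sign chosen so that $h(y)\ge\delta_i$. Put $\lambda=\eta_i/(2d)$, so that $\lambda\delta_i=2\varepsilon_i$. The contraction $v\mapsto(1-\lambda)v+\lambda y$ maps
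$$K\cap\{h\ge-\varepsilon_i\}\quad\text{into}\quad K\cap\{h>\varepsilon_i\},$$
and it multiplies volumes by $(1-\lambda)^d\ge1-\eta_i/2$. Hence the slab $\{|h|\le\varepsilon_i\}$ holds at most an $\eta_i/2$ fraction of $K$.

By the definition of the quote, at least an $\eta_i/2$ fraction of $K$ then has $\langle v,x_t\rangle<q_t^i-\varepsilon_i$. The acceptance removes this part, so the $\log_2$-volume drops by at least $\eta_i/2$. $\square$

We will use two sums, the second of which relies on $\delta_{i-1}=16\eta_i^2$:
$$\sum_{i=0}^L\frac{\Lambda_i}{2^i}=O(d\log\log T+d\log d),\qquad\sum_{i\ge0}\delta_{i-1}\frac{\Lambda_i}{\eta_i}=16\sum_{i\ge0}\eta_i\Lambda_i=O(d\log d).\tag{2}$$

**Theorem 4.2.** *This deterministic algorithm is per-round budget balanced, and its profit regret is $O(d\log\log T+d\log d)$.*

*Proof.* By construction, $p_t\le q_t$. Call a round *bad* if some agent is offered one of its own quotes and refuses. Each bad round costs at most $2$. By Lemma 4.1(a) and the first sum in (2), bad rounds cost $O(d\log\log T+d\log d)$ in total.

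In any other round, the regret is at most the sum of the agents' *surpluses*,
$$(p_t-s_t)_++(b_t-q_t)_+ .$$
Indeed, the seller accepts in such a round. If the buyer accepts too, the regret equals this sum. If the buyer refuses, then $b_t<q_t=p_t$, so $(b_t-s_t)_+\le p_t-s_t$.

It remains to add up the buyer's surpluses; the seller's are symmetric. Every quote exceeds $-3$, so every surplus is below $\delta_{-1}=4$. Surpluses below $\delta_L$ add up to at most $1$.

Suppose the surplus lies in $[\delta_i,\delta_{i-1})$ with $0\le i\le L$. Then the buyer accepts $q_t\ge q^i_t$, and $b_t-q^i_t\ge\delta_i$. By Lemma 4.1(b) with $y=b$, this happens at most $2\Lambda_i/\eta_i$ times. By the second sum in (2), the surpluses total $O(d\log d)$. $\square$

This completes the proof of the Main Theorem.

### 4.2 Profit Maximization with One-Bit Feedback

Following [CFG+26a], we learn one agent's answer by offering the other a price that it is sure to accept. Let $[\underline s,\overline s]$ and $[\underline b,\overline b]$ be the ranges of $\langle\cdot,x_t\rangle$ on $S_t(0)$ and $B_t(0)$. Let $W\le4$ be the larger of their lengths.

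The *cautious prices* are $p_t=\overline s$ and $q_t=\max\{\overline s,\underline b\}$. Their regret is at most $2W$, by the surplus bound in the proof of Theorem 4.2. The algorithm has two cases.

- If $W<2\delta_L$ or $\overline b<\underline s$, post the cautious prices.
- Otherwise, take $i\in\{0,\dots,L\}$ with $\delta_i\le W/2<\delta_{i-1}$, and *probe* the agent with the longer interval. To probe the buyer, post $p_t=\overline s$ and $q_t=\max\{q^i_t,\underline b\}$. The seller accepts, so the trade bit is the buyer's answer, which we record. Probing the seller is symmetric.

**Theorem 4.3.** *This deterministic one-bit algorithm has profit regret $O(d\log\log T+d\log d)$ and deficit $O(d\log d)$.*

*Proof.* Cautious rounds create no deficit. Each costs at most $4/T$ if $W<2\delta_L$, and nothing if $\overline b<\underline s$.

By symmetry, consider a probe of the buyer at scale $i$. A refusal implies $q_t=q_t^i$, so it is counted by Lemma 4.1(a). It costs at most $2$ and creates no deficit.

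An acceptance is counted by Lemma 4.1(b), because $B_t(0)\subseteq B_t(\varepsilon_i)$ and one of $\underline b,\overline b$ is at distance at least $W/2$ from $q^i_t$. Since $\underline s\le\overline b$, we have $p_t-q_t\le\overline s-\underline b\le2W$. The regret is the larger of $p_t-q_t$ and $(p_t-s_t)+(b_t-q_t)$. So both regret and deficit are at most $2W<4\delta_{i-1}$. Now apply (2). $\square$

**Remark 4.4.** The same probes give a deterministic algorithm for gain from trade. If $\overline s\le\underline b$ or $\overline b<\underline s$, post $\overline s$ to both agents, at no cost. Otherwise $W>0$ and the intervals meet; probe as above, allowing every $i\ge0$. Regret and deficit are again at most $2W<4\delta_{i-1}$. Each agent is probed at most $3\Lambda_i/\eta_i$ times at scale $i$, so both totals are $O(d\log d)$ by (2).

### 4.3 Profit Maximization with One-Bit Feedback and Per-Round Budget Balance

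Here we keep the algorithm of [CFG+26a], with our confidence regions in place of theirs. Define the two intervals, $W$ and the cautious prices as in Section 4.2, but from $S_t(1/T)$ and $B_t(1/T)$.

- If $W\le20/T$, post the cautious prices.
- Otherwise, if $\overline s-\underline b\le W/2$, post the midpoint of the longer interval to both agents. The other agent is sure to accept, so both answers are known and are recorded.
- Otherwise, post one uniformly random price $p\in[-1,1]$ to both agents, and record the answers if they trade.

**Theorem 4.5.** *This one-bit algorithm is per-round budget balanced, and its expected profit regret is at most $40+4d\,5^d\log_2(2T)$.*

*Proof.* All posted prices satisfy $p_t\le q_t$. The cautious rounds cost at most $40$ in total.

Call any other round a *cut* if answers are recorded in it. In a cut, the price and the answer of some agent exclude more than $W/4$ at one end of that agent's interval. This is clear in the second case. In the third case it follows from $(\overline s-p)+(p-\underline b)>W/2$.

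Since $1/T<W/20$, the update removes every point of that agent's region whose value is within $W/5$ of that end. The removed part contains the image of the region under the contraction of ratio $1/5$ toward a point attaining that end. So the region loses at least a $5^{-d}$ fraction of its volume. By (1), there are at most $2d\,5^d\log_2(2T)$ cuts.

In the second case, the regret is at most $2$ and a cut is certain. In the third, the regret is $(b_t-s_t)_+$ and a cut has probability $(b_t-s_t)_+/2$. The expected regret of these rounds is therefore at most twice the expected number of cuts. $\square$
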